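# A short proof of the active bijection for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gioan and Las Vergnas assign to each digraph with linearly ordered edges one of its spanning trees, called active. They show that this assignment preserves activities and active filtrations, and that it induces a bijection from activity classes of orientations onto spanning trees. Their proof rests on two earlier theorems: the bijection between bipolar orientations and their fully optimal spanning trees, and Las Vergnas's enumeration of orientations by activities. We give a short proof which assumes neither and yields both. A min–max recursion defines the active filtration of a spanning tree. The uniqueness of the active spanning tree follows from the fact that a sum of lexicographically negative vectors is lexicographically negative, and its existence follows from its uniqueness. The proof extends to oriented matroids.

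## 1. Introduction

This paper concerns the relation between the orientations and the spanning trees of a graph $G$ whose edges are linearly ordered. The Tutte polynomial of $G$ has an expansion over each of these two sets:

$$t(G;x,y)=\sum_{\iota,\varepsilon}t_{\iota,\varepsilon}\,x^\iota y^\varepsilon=\sum_{\iota,\varepsilon}o_{\iota,\varepsilon}\Bigl(\frac x2\Bigr)^{\iota}\Bigl(\frac y2\Bigr)^{\varepsilon}.$$

In the first, due to Tutte [13], $t_{\iota,\varepsilon}$ counts spanning trees by internal and external activity. In the second, due to Las Vergnas [11], $o_{\iota,\varepsilon}$ counts orientations by dual-activity and activity. The *canonical active bijection* of Gioan and Las Vergnas [8, Theorem 4.9] explains why the two agree. It maps each orientation $\vec G$ to a spanning tree $\alpha(\vec G)$ with the same active edges and the same active filtration. Each fibre is an activity class of $2^{\iota+\varepsilon}$ orientations. Our purpose is to prove this theorem (Theorem 4.6 below) from textbook facts about cycles and cocycles.

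The whole construction is contained in two rules. Label the edges by positive integers, and fix a spanning tree $T$. The *neighbours* of an edge are the other edges of its fundamental cycle or cocycle.

- **Heights.** The height of $e\in T$ is the minimum of $e$ and of the heights of its smaller neighbours. The height of $e\notin T$ is the maximum of $-e$ and of the heights of its smaller neighbours.
- **Directions.** An active edge is directed freely. Any other edge is directed against its smallest neighbour of the same height, within its fundamental cycle or cocycle.

We show that every orientation arises in this way from exactly one spanning tree, which is its active spanning tree.

Section 3 treats filtrations as height functions and identifies the first rule with the active filtration of $T$. Section 4.1 proves the uniqueness of fully optimal spanning trees. Section 4.2 deduces existence and the main theorem. The remaining sections are not needed for this proof. They derive the refined active bijection (Section 4.3), active duality and the extension to oriented matroids (Section 5), and give examples (Section 6).

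**Notes on the scope of the paper.** The theorems proved here are due to Gioan and Las Vergnas, and our contribution is the shorter route to them. The proof in [8] has four components, which are replaced as follows. Numbers in [8] refer to its arXiv version.

| In [8] | Here |
|---|---|
| Inductive study of the active minors of a digraph (Lemma 3.6, Proposition 3.10) | One implication, proved directly (Proposition 3.3). The converse is a by-product. |
| Recovery of the filtration from the tree by the active closure (Lemmas 4.11 and 4.13) | A min–max recursion (Proposition 3.5). |
| The bijection in the bipolar case, quoted from [6, Theorem 4] and [7, Theorem 4.5] | Proved, by Proposition 4.3 and Lemma 4.9. |
| The equality $o_{\iota,\varepsilon}=2^{\iota+\varepsilon}t_{\iota,\varepsilon}$, quoted from [11] | Not used. It follows as Corollary 4.10. |

**Notes on the literature.** The version of the theorem for oriented matroids is proved in [10], on the basis of [7] and [9]. The two rules above are a compressed form of the single-pass algorithm stated in [8, Theorem 5.8] and proved in [9, 10]. There the algorithm is an outcome of the theory, whereas here it is the starting point.

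The argument of Section 4.1 is adapted from Ding's proof [5, Proposition 2.12] of the injectivity of the maps of Backman, Baker and Yuen [1]. As Ding notes, those maps differ in general from the active bijection. Backman, Santos and Yuen [2] extend them by oriented matroid programming, and relate them to the bipolar case of the active bijection when the two smallest elements are generic.

Matching two orientations that differ on the greatest edge with the deletion and the contraction of that edge goes back to [11]. For $\alpha$, this matching is deduced from the main theorem in [8, Proposition 6.7]. In Lemma 4.9 we argue in the opposite direction.

## 2. Preliminaries

### 2.1. Generalities

Graphs are finite, and may have loops, parallel edges and several components. A *spanning tree* is the edge set of a maximal forest. Cycles and cocycles are inclusion-minimal edge sets. Every edge, including a loop, has two directions.

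All graphs are *ordered*: the edge set $E$ is a set of positive integers, and edges keep their labels in minors. When $E\neq\emptyset$ we put $p=\min E$. We write $G(F)$ for the restriction to $F\subseteq E$, $G/F$ for the contraction of $F$, and $-_A\vec G$ for the digraph obtained from $\vec G$ by reversing the edges of $A$.

In a digraph, a cycle with a sense of traversal, or a cocycle with a sense of crossing, defines a vector in $\{0,\pm1\}^E$. This vector is called a *signed cycle* or *signed cocycle*, and we use the same letter for its support. It is *directed* if it has no negative entry. Its *trace* on $F$ is its restriction to $F$.

### 2.2. Activities and bipolar orientations

Let $T$ be a spanning tree. We denote by $X(T;e)$ the fundamental cycle of $e$ if $e\notin T$, and its fundamental cocycle if $e\in T$. In a digraph, $X(T;e)$ is signed so that $e$ is positive. The other edges of $X(T;e)$ are the *neighbours* of $e$. This relation, written $\sim$, is symmetric and always joins an edge of $T$ to an edge outside $T$.

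An edge is *active for $T$* if it has no smaller neighbour. The active edges in $T$ form the set $\operatorname{Int}(T)$, and those outside $T$ form $\operatorname{Ext}(T)$. The edge $p$ is always active. If no other edge is, $T$ is *uniactive*. It is then *internal* if $p\in T$, and *external* otherwise.

For a digraph $\vec G$, let $O(\vec G)$ be the set of minima of its directed cycles, and $O^*(\vec G)$ the set of minima of its directed cocycles. The numbers $t_{\iota,\varepsilon}$ and $o_{\iota,\varepsilon}$ count the spanning trees with $(|\operatorname{Int}|,|\operatorname{Ext}|)=(\iota,\varepsilon)$ and the orientations with $(|O^*|,|O|)=(\iota,\varepsilon)$.

A digraph with $E\ne\emptyset$ is *bipolar* if it has no directed cycle and all its directed cocycles contain $p$. It is *cyclic-bipolar* if it has no directed cocycle and all its directed cycles contain $p$. The equivalent description by sources and sinks [8, Section 2.4] will not be needed.

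### 2.3. Standard tools

We use the following classical facts; see [12, 3].

**(P1)** Each edge lies in a directed cycle or in a directed cocycle, and not in both.

**(P2)** The signed cycles of $\vec G(F)$ are those of $\vec G$ contained in $F$. Each signed cycle of $\vec G/F$ is the trace on $E\setminus F$ of a signed cycle of $\vec G$. Each such trace is a union of signed cycles of $\vec G/F$ with the same signs. The same statements hold for cocycles, with restriction to a set and contraction of its complement exchanged.

**(P3)** Signed cycles are orthogonal to signed cocycles. If $C$ is a signed cycle, $D$ a signed cocycle and $T$ a spanning tree, then
$$C=\sum_{e\notin T}C_e\,X(T;e),\qquad D=\sum_{e\in T}D_e\,X(T;e).$$

**(P4)** Contracting an edge of $T$, or deleting an edge outside $T$, erases that edge from the other vectors $X(T;e)$ and leaves them otherwise unchanged.

Let $h:E\to\mathbb Z$ be any function. We call $h(e)$ the *height* of $e$. For each value $s$ of $h$, and for $T\subseteq E$, put
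$$E_s=h^{-1}(s),\qquad G_s=G(\{h\le s\})/\{h<s\},\qquad T_s=T\cap E_s .$$
The sets $E_s$ are the *parts* of $h$. The graphs $G_s$, or the digraphs $\vec G_s$, are its *minors*.

**Property 2.1.**

*(i) If $s$ is the greatest height on a signed cycle, its trace on $E_s$ is a union of signed cycles of $\vec G_s$ with the same signs. The same holds for a signed cocycle and its least height.*

*(ii) Each $T_s$ is a spanning tree of $G_s$ if and only if $T$ is a spanning tree of $G$ and*
$$h(b)\le h(e)\quad\text{whenever } b\in T,\ e\notin T,\ b\sim e. \tag{1}$$
*In that case, for $e\in E_s$, the vector $X(T_s;e)$ of $\vec G_s$ is the trace of $X(T;e)$ on $E_s$.*

*Proof.* Part (i) follows from (P2).

For (ii), recall that if $S$ is a spanning tree of $G(F)$, the spanning trees of $G/F$ are the subsets of $E\setminus F$ that complete $S$ to a spanning tree of $G$. By induction on $s$, the first condition therefore says that $T\cap\{h\le s\}$ is a spanning tree of $G(\{h\le s\})$ for all $s$. Equivalently, $T$ is a spanning tree and no $e\notin T$ has a higher edge in its fundamental cycle, which is (1).

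In that case (i) applies to $X(T;e)$ with $s=h(e)$. The trace on $E_s$ is a union of cycles of $G_s$ inside $T_s\cup\{e\}$, or of cocycles of $G_s$ avoiding $T_s\setminus\{e\}$. The only such cycle or cocycle is $X(T_s;e)$. ∎

## 3. Active filtrations as height functions

**Definition 3.1** ([8, Definition 3.7]). A *filtration* of $E$ is a strictly increasing chain with a marked member $F_c$,
$$\emptyset=F'_\varepsilon\subset\dots\subset F'_0=F_c=F_0\subset\dots\subset F_\iota=E,$$
such that $a_k=\min(F_k\setminus F_{k-1})$ and $a'_k=\min(F'_{k-1}\setminus F'_k)$ both increase with $k$.

Give height $a_k$ to the edges of $F_k\setminus F_{k-1}$, and height $-a'_k$ to those of $F'_{k-1}\setminus F'_k$. The chain then consists of the sets $\{h\le s\}$, and $F_c=\{h<0\}$. From now on we identify filtrations with the functions obtained in this way. These are exactly the functions $h:E\to\mathbb Z$ such that
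$$\min E_s=|s|\quad\text{for every value } s \text{ of } h. \tag{2}$$
In particular, a filtration satisfies $|h(e)|\le e$ for every edge $e$.

### 3.1. The active filtration of a digraph – Recognition from its minors

**Definition 3.2** ([8, Definitions 3.1, 3.4 and 3.17]). The *active filtration* of $\vec G$ is
$$h_{\vec G}(e)=\begin{cases}\ \ \ \max\{\min D: D\ni e \text{ a directed cocycle}\}&\text{if such a } D \text{ exists},\\ -\max\{\min C: C\ni e\text{ a directed cycle}\}&\text{otherwise.}\end{cases}$$
Its minors are the *active minors* of $\vec G$. The *activity class* of $\vec G$ is the set of digraphs $-_A\vec G$, where $A$ is a union of parts of $h_{\vec G}$.

This function is well defined by (P1). It satisfies (2), because $h_{\vec G}(e)=s$ implies $|s|\le e$ and $h_{\vec G}(|s|)=s$. Also,
$$O^*(\vec G)=\{e:h_{\vec G}(e)=e\},\qquad O(\vec G)=\{e:h_{\vec G}(e)=-e\}. \tag{3}$$
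The digraph is bipolar exactly when $h_{\vec G}\equiv p$, and cyclic-bipolar exactly when $h_{\vec G}\equiv -p$.

**Proposition 3.3.** *Let $h$ be a filtration such that $\vec G_s$ is bipolar for each value $s>0$ and cyclic-bipolar for each value $s<0$. Then $h=h_{\vec G}$.*

*Proof.* Let $h(e)=s<0$. The digraph $\vec G(\{h\le s\})$ has no directed cocycle: by Property 2.1(i), such a cocycle would give one in some $\vec G_r$ with $r\le s<0$. By (P1), $e$ lies in a directed cycle inside $\{h\le s\}$. Every edge $f$ of this cycle satisfies $f\ge|h(f)|\ge|s|$.

Now let $C$ be any directed cycle through $e$, and let $r\ge s$ be its greatest height. Then $C$ contains a directed cycle of $\vec G_r$. Hence $r<0$ and $|r|\in C$, so that $\min C\le|r|\le|s|$. The two bounds give $h_{\vec G}(e)=s$.

For $s>0$ the proof is the same, with cycles and cocycles exchanged, with $\vec G/\{h<s\}$ in place of $\vec G(\{h\le s\})$, and with least heights in place of greatest. ∎

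### 3.2. The active filtration of a spanning tree – A min–max recursion

**Definition 3.4** ([8, Definition 5.2]). An *active filtration* of a spanning tree $T$ is a filtration for which each $T_s$ is a uniactive spanning tree of $G_s$, internal if $s>0$ and external if $s<0$.

**Proposition 3.5.** *A spanning tree $T$ has exactly one active filtration $h_T$. It is the solution of the recursion*
$$h(e)=\begin{cases}\min\bigl(\{e\}\cup\{h(f):f\sim e,\ f<e\}\bigr)&\text{if } e\in T,\\ \max\bigl(\{-e\}\cup\{h(f):f\sim e,\ f<e\}\bigr)&\text{if } e\notin T.\end{cases} \tag{4}$$
*Moreover,*
$$\operatorname{Int}(T)=\{e:h_T(e)=e\},\qquad\operatorname{Ext}(T)=\{e:h_T(e)=-e\}. \tag{5}$$

*Proof.* Put $\bar e=e$ for $e\in T$, and $\bar e=-e$ for $e\notin T$. We claim that a function $h:E\to\mathbb Z$ is an active filtration of $T$ if and only if it satisfies (1) and
$$h(e)=\bar e\quad\text{whenever } e \text{ has no smaller neighbour of the same height.} \tag{6}$$
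By Property 2.1(ii), condition (1) says that each $T_s$ is a spanning tree of $G_s$. Given this, (6) says that every edge $e$ active for $T_s$ has $\bar e=s$. The edge $\min E_s$ is always active for $T_s$. So (6) means that it is the only active edge, that it equals $|s|$, and that it lies in $T$ exactly when $s>0$. This proves the claim.

Suppose that (1) and (6) hold, and let $e\in T$. By (1) and $|h(e)|\le e$, the height $h(e)$ is at most every term of the minimum in (4). By (6), it equals one of them. The case $e\notin T$ is symmetric, so (4) holds. Conversely, (4) clearly implies (6), and it implies (1) when applied to the greater of two neighbours. Since (4) has exactly one solution, the first assertion follows.

If $e$ has no smaller neighbour, then $h_T(e)=\bar e$. Otherwise $|h_T(e)|<e$, because $|h_T(f)|\le f<e$ for every $f$ occurring in (4). This gives (5). ∎

## 4. From fully optimal spanning trees to the active bijection

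### 4.1. The uniactive case – Uniqueness of the fully optimal spanning tree

A nonzero vector of $\mathbb R^E$ is *lex-negative* if its first nonzero entry is negative.

**Definition 4.1.** A spanning tree $T$ of a digraph with $E\neq\emptyset$ is *fully optimal* if $X(T;e)$ is lex-negative for every $e\ne p$.

This is the criterion of [8, Definition 4.1] when $p\in T$, and that of [8, Definition 4.2] when $p\notin T$.

**Lemma 4.2.** *Let $T$ be fully optimal. A signed cycle $C$ is lex-negative if all edges of $C\setminus T$ are positive and different from $p$. A signed cocycle $D$ is lex-negative if all edges of $D\cap T$ are positive and different from $p$.*

*Proof.* By (P3), each is a nonempty sum of lex-negative vectors. ∎

**Proposition 4.3.** *Let $T$ be a fully optimal spanning tree of $\vec G$.*

*(i) The digraph $\vec G$ is bipolar if $p\in T$, and cyclic-bipolar if $p\notin T$.*

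*(ii) No other spanning tree of $\vec G$ is fully optimal.*

*Proof.* (i) Directed cycles and cocycles are not lex-negative. By Lemma 4.2, every directed cycle $C$ therefore has $p\in C\setminus T$, and every directed cocycle $D$ has $p\in D\cap T$.

(ii) Suppose that $T'\ne T$ is also fully optimal. By (P1), $\vec G$ is not both bipolar and cyclic-bipolar, so (i) gives $p\notin T\triangle T'$. Take the minor $\vec G(T\cup T')/(T\cap T')$ and reverse the edges of $T\setminus T'$. By (P1), the result has a directed cycle or a directed cocycle. By (P2), this lifts to a vector $Y$ which is either a signed cycle of $\vec G$ inside $T\cup T'$, or a signed cocycle of $\vec G$ avoiding $T\cap T'$. In both cases
$$Y\ge0\ \text{ on } T'\setminus T,\qquad Y\le0\ \text{ on } T\setminus T'.$$
If $Y$ is a cycle, apply Lemma 4.2 to $(T,Y)$ and to $(T',-Y)$. If $Y$ is a cocycle, apply it to $(T',Y)$ and to $(T,-Y)$. Either way, both $Y$ and $-Y$ are lex-negative, which is impossible. ∎

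### 4.2. The general case – The canonical active bijection

We recall the definitions of $\alpha$. That they make sense is part of the theorem.

**Definition 4.4** ([8, Definition 4.6]). The *active spanning tree* $\alpha(\vec G)$ is the union of the fully optimal spanning trees of the active minors of $\vec G$.

**Definition 4.5** ([8, Definitions 4.5 and 4.8]). Alternatively, $\alpha(\vec G)$ is empty if $E=\emptyset$, is the fully optimal spanning tree if $\vec G$ is bipolar or cyclic-bipolar, and satisfies
$$\alpha(\vec G)=\alpha(\vec G(F))\uplus\alpha(\vec G/F). \tag{7}$$
Here, for an integer $a\ge1$, either $F$ is the union of the directed cycles with minimum at least $a$, or $E\setminus F$ is the union of the directed cocycles with minimum at least $a$. The *wide* form of the definition imposes (7) for all $a$. The *narrow* form imposes it only for $a=\max O(\vec G)$ in the first case and $a=\max O^*(\vec G)$ in the second.

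**Theorem 4.6** (Gioan and Las Vergnas [8, Theorems 4.4 and 4.9]). *Let $G$ be an ordered graph and $\vec G$ any orientation of $G$.*

1. *The active minors of $\vec G$ are bipolar at positive heights and cyclic-bipolar at negative heights. Each has exactly one fully optimal spanning tree. Thus $\alpha(\vec G)$ is well defined, and Definition 4.4 is equivalent to both forms of Definition 4.5.*
2. *The set $\alpha(\vec G)$ is a spanning tree of $G$, and its active filtration is that of $\vec G$. In particular,*
$$\operatorname{Int}(\alpha(\vec G))=O^*(\vec G),\qquad \operatorname{Ext}(\alpha(\vec G))=O(\vec G).$$
3. *The map $\alpha$ is constant on the activity class of $\vec G$, which has $2^{|O^*(\vec G)|+|O(\vec G)|}$ members.*
4. *The map $\alpha$ induces a bijection from the activity classes of orientations of $G$ onto the spanning trees of $G$. Opposite pairs of bipolar orientations correspond to the uniactive internal spanning trees, and opposite pairs of cyclic-bipolar orientations to the uniactive external ones.*

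We work from spanning trees to orientations. Let $T$ be a spanning tree. By (2) and (5), its active edges are the minima of the parts of $h_T$. For any other edge $e$, let $m(e)$ be the smallest neighbour of $e$ of the same height. By (5) and (6), it exists and $m(e)<e$.

**Definition 4.7.** The spanning tree $T$ *fits* $\vec G$ if every edge $e$ that is not active for $T$ satisfies
$$m(e)\text{ is negative in }X(T;e). \tag{$S_e$}$$

By Property 2.1(ii), $T$ fits $\vec G$ if and only if $T_s$ is fully optimal in $\vec G_s$ for every minor $\vec G_s$ of $h_T$.

**Lemma 4.8.** *Each choice of directions for the active edges of $T$ extends to exactly one orientation that $T$ fits. These orientations are obtained from any one of them by reversing the unions of parts of $h_T$.*

*Proof.* Condition $(S_e)$ involves only the directions of $e$ and of the smaller edge $m(e)$. It determines the former from the latter, which proves the first assertion. It is preserved when both edges are reversed, hence when any part is reversed. Since each part contains exactly one active edge, the second assertion follows. ∎

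**Lemma 4.9.** *Exactly one spanning tree $T$ fits a given digraph $\vec G$, and $h_T=h_{\vec G}$.*

*Proof.* *Uniqueness.* Suppose that $T$ fits $\vec G$. By Proposition 4.3(i), the minors of $h_T$ are bipolar at positive heights and cyclic-bipolar at negative heights. So $h_T=h_{\vec G}$ by Proposition 3.3. The minors $\vec G_s$ thus depend only on $\vec G$, and they determine the sets $T_s$ by Proposition 4.3(ii).

*Existence.* We use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $\omega=\max E$. For an edge $e\ne\omega$, its height, whether it is active, and condition $(S_e)$ involve only edges up to $e$. By (P4), they are unchanged when we contract $\omega$ if $\omega\in T$, or delete $\omega$ if $\omega\notin T$.

If $\omega$ is not an isthmus, let $T'$ be the tree that fits $\vec G\setminus\omega$. If $\omega$ is not a loop, let $T''$ be obtained by adding $\omega$ to the tree that fits $\vec G/\omega$. Each of these is a spanning tree of $G$. Each satisfies its conditions $(S_e)$ for $e\neq\omega$, both in $\vec G$ and in $-_\omega\vec G$.

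If $\omega$ is a loop or an isthmus, it is active and carries no condition, so we are done. Otherwise $\omega$ is active for neither tree, and reversing it changes the truth value of $(S_\omega)$. So each of $T'$ and $T''$ fits exactly one of $\vec G$ and $-_\omega\vec G$. Since $T'\ne T''$, uniqueness prevents them from fitting the same digraph. Hence one of them fits $\vec G$. ∎

*Proof of Theorem 4.6.* Let $T$ be the spanning tree that fits $\vec G$, and let $h=h_T=h_{\vec G}$. Each $T_s$ is fully optimal in the active minor $\vec G_s$. By Proposition 4.3, this minor has the stated type and has no other fully optimal spanning tree. So Definition 4.4 makes sense and gives $\alpha(\vec G)=T$. Item 2 follows, by (3) and (5).

For any spanning tree $T$, the fibre $\alpha^{-1}(T)$ is therefore the set of orientations that $T$ fits, and all of them have active filtration $h_T$. By Lemma 4.8, the fibre is nonempty, has the stated size, and is the activity class of each of its members. This proves items 3 and 4. The last sentence of item 4 is the case of a constant filtration.

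It remains to compare the definitions. A set $F$ as in Definition 4.5 equals $\{h\le-a\}$ or $\{h<a\}$. The restrictions of $h$ to $F$ and to $E\setminus F$ are filtrations, and their minors in $\vec G(F)$ and $\vec G/F$ are together the minors $\vec G_s$. By Proposition 3.3, they are the active filtrations of these two digraphs. So $\alpha$ satisfies (7).

Conversely, suppose that $h$ has at least two parts, and take $a=\max(O(\vec G)\cup O^*(\vec G))$. The corresponding set $F$ is allowed in the narrow form. It contains exactly one of $a$ and $p$, so it is nonempty and proper. By induction on $|E|$, either form of Definition 4.5 determines $\alpha$. ∎

Items 2–4 give Las Vergnas's enumeration at once.

**Corollary 4.10** ([11]). *For all $\iota$ and $\varepsilon$, we have $o_{\iota,\varepsilon}=2^{\iota+\varepsilon}t_{\iota,\varepsilon}$.*

### 4.3. The refined active bijection – Orientations and edge subsets

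Here we use Crapo's theorem [4] that the intervals $[T\setminus\operatorname{Int}(T),\,T\cup\operatorname{Ext}(T)]$, over all spanning trees $T$, partition $2^E$.

Fix a reference orientation $\vec G$. For $A\subseteq E$, put
$$T=\alpha(-_A\vec G),\quad P=A\cap O^*(-_A\vec G),\quad Q=A\cap O(-_A\vec G),\quad \alpha_{\vec G}(A)=(T\setminus P)\cup Q .$$

**Corollary 4.11** (see [8, Theorem 4.16]). *The map $\alpha_{\vec G}$ is a bijection of $2^E$. It sends each activity class onto the interval of its active spanning tree, and*
$$\operatorname{Int}(T)\setminus\alpha_{\vec G}(A)=P,\qquad \operatorname{Ext}(T)\cap\alpha_{\vec G}(A)=Q .$$

*Proof.* By Theorem 4.6 and Lemma 4.8, the map $A\mapsto(T,P,Q)$ is a bijection onto the triples formed by a spanning tree $T$, a subset of $\operatorname{Int}(T)$ and a subset of $\operatorname{Ext}(T)$. By Crapo's theorem, $(T,P,Q)\mapsto(T\setminus P)\cup Q$ is a bijection from these triples onto $2^E$. The other assertions are immediate. ∎

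## 5. Two complements

### 5.1. Active duality

A second definition of $\alpha$ for cyclic-bipolar digraphs is given in [8, Definition 4.3], where its equivalence with the first is quoted from [7, Theorem 5.3]. It follows from a single exchange of edges.

**Proposition 5.1.** *Let $\vec G$ be cyclic-bipolar with at least two edges, let $p'$ be its second smallest edge, and let $T=\alpha(\vec G)$. Then $p'\in T$, the digraph $-_p\vec G$ is bipolar, and $\alpha(-_p\vec G)=(T\setminus\{p'\})\cup\{p\}$.*

*Proof.* We take signs in $\vec G$ and record the entries of each vector at $(p,p')$. The vector $D=X(T;p')$ is lex-negative, so its entries are $(-1,1)$. Since $p\notin T$, it follows that $p'\in T$ and that $T'=(T\setminus\{p'\})\cup\{p\}$ is a spanning tree. By orthogonality, $C=X(T;p)$ has entries $(1,1)$. Hence $X(T';p')=C$.

For $e\neq p,p'$, full optimality of $T$ leaves three cases.

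| Entries of $X(T;e)$ | $X(T';e)$ | Entries of $X(T';e)$ |
|---|---|---|
| $(0,0)$ | $X(T;e)$ | $(0,0)$ |
| $(0,-1)$, with $e\notin T$ | $X(T;e)+C$ | $(1,0)$ |
| $(-1,0)$, with $e\in T$ | $X(T;e)-D$ | $(0,-1)$ |

After $p$ is reversed, every $X(T';e)$ with $e\neq p$ is lex-negative. So $T'$ is fully optimal in $-_p\vec G$ and contains $p$. Proposition 4.3 concludes the proof. ∎

### 5.2. Oriented matroids

Theorem 4.6 holds for ordered oriented matroids [10], with bases, circuits and cocircuits in place of spanning trees, cycles and cocycles. Our proof covers this case. Facts (P1), (P2) and (P4) remain valid [3, Chapter 3], and (P3) enters the proof of the theorem only through Lemma 4.2.

That lemma also follows from sign orthogonality: a circuit and a cocircuit that meet agree in sign on some common element, and disagree on another. By duality, it suffices to treat a circuit $C$ as in the lemma. Let $U$ be the union of the supports of the $X(T;e)$ for $e\in C\setminus T$, and let $b=\min U$. None of these $e$ is active, so $b\in T$. For $c\in C\cap T$, the cocircuit $X(T;c)$ cannot meet $C$ in $c$ alone, so $c$ has a neighbour in $C\setminus T$. Thus $C\subseteq U$.

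The element $b$ has at least one neighbour $e\in C\setminus T$. For each such $e$, the element $b$ is the smallest of $X(T;e)$, so it is negative there. By orthogonality, $e$ is then positive in $X(T;b)$. So $C$ and $X(T;b)$ meet, and agree on all their common elements other than $b$. Orthogonality forces $b$ to be a negative element of $C$, and it is the smallest since $C\subseteq U$. Hence $C$ is lex-negative.

## 6. Examples in $K_4$

Take vertices $a,b,c,d$ and edges $1=ab$, $2=ac$, $3=bc$, $4=ad$, $5=bd$, $6=cd$. The table shows four spanning trees, each with one orientation that it fits. A dash marks an active edge, and in the last column $uv$ means that the edge goes from $u$ to $v$.

| $T$ | $h_T(1),\dots,h_T(6)$ | $m(1),\dots,m(6)$ | An orientation in $\alpha^{-1}(T)$ |
|---|---|---|---|
| $136$ | $1,1,1,1,1,1$ | –, 1, 2, 1, 3, 4 | $ab,\ ac,\ cb,\ ad,\ db,\ dc$ |
| $134$ | $1,1,1,4,4,4$ | –, 1, 2, –, 4, 4 | $ab,\ ac,\ cb,\ ad,\ bd,\ cd$ |
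| $146$ | $1,-2,1,-2,1,-2$ | –, –, 1, 2, 1, 2 | $ab,\ ac,\ cb,\ da,\ db,\ cd$ |
| $256$ | $-1,-1,-3,-1,-3,-3$ | –, 1, –, 2, 3, 3 | $ab,\ ca,\ bc,\ da,\ db,\ cd$ |

In the last row, the tree edge $5$ has neighbours $1$ and $3$, of heights $-1$ and $-3$. Its height is therefore $-3$, and it is directed against $3$ rather than against $1$. The resulting digraph has the directed cycles $123$, $1346$ and $356$. Definition 3.2 gives height $-3$ to the edges $3,5,6$ and height $-1$ to the edges $1,2,4$, in agreement with $h_T$.
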